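\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools,enumerate,tikz-cd}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\gA}{\mathbf{A}}
\newcommand{\gM}{\mathbf{M}}
\newcommand{\gN}{\mathbf{N}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\dt}{\otimes^{\mathbb{L}}}

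\title{Homological stability for Iwahori--Hecke algebras of arbitrary type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Iwahori--Hecke algebras satisfy homological stability when a type $A$ tail is attached to an arbitrary Coxeter diagram, for all parameters and over every commutative ring. When the parameter of the growing path is a unit, the path may also lie inside the diagram, which covers the classical affine types. The slope depends only on the ring and this parameter. It is always at least $1/2$, and it is $2-2/\ell$ at a primitive $\ell$th root of unity in characteristic zero, where it is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Iwahori--Hecke algebras deform the group rings of Coxeter groups, and their homology deforms the homology of these groups. Fix a non-zero commutative ring $k$. Let $(W,S)$ be a Coxeter system with $S$ finite, and choose \emph{parameters} $q_s\in k$ such that $q_s=q_t$ whenever $st$ has odd order. The Iwahori--Hecke algebra $\cH$ has generators $T_s$ for $s\in S$, subject to the braid relations and $(T_s-q_s)(T_s+1)=0$. It has two modules of rank one, $\one$ and $\sgn$, on which $T_s$ acts by $q_s$ and by $-1$. We write
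\[H_d(\cH)\coloneqq\Tor_d^{\cH}(\one,\one),\qquad H_d(\cH;\sgn)\coloneqq\Tor_d^{\cH}(\one,\sgn).\]

Start with any Coxeter diagram with vertex set $S_0\sqcup\{s_1\}$, and any parameters. Attach to it a \emph{tail}
\[s_1\text{ --- }s_2\text{ --- }\cdots\text{ --- }s_n\]
of edges labelled $3$, where $s_2,\ldots,s_n$ meet no other edges and have parameter $q\coloneqq q_{s_1}$. This gives algebras $\cH_0\subset\cH_1\subset\cdots$; the families of types $A$, $B$, $D$ and $E$ are examples. The sequence satisfies \emph{homological stability of slope $\lambda$} if, for some constant $c$, the inclusion induces an isomorphism $H_d(\cH_{n-1})\to H_d(\cH_n)$ whenever $d\leq\lambda n-c$.

When all parameters are $1$, Hepworth proved stability of slope $1/2$ for every such sequence \cite{Hep16}, and Boyd proved the analogue for Artin monoids \cite{Boy}. For deformed parameters, stability was proven in type $A$ by Hepworth \cite{Hep22}, with slope $1/2$, and in type $B$ by Moselle \cite{Mos}. In characteristic zero, Benson--Erdmann--Mikaelian computed the cohomology in type $A$, and in types $B$ and $D$ at roots of unity of odd order \cite{BEM}. This leaves the question whether Hepworth's theorem for Coxeter groups holds for their Hecke algebras. To our knowledge it has remained open already in type $D$.

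We answer this question for all diagrams, with a slope that depends only on $k$ and $q$. Suppose first that $k$ is a field. Let $p$ be its characteristic, with $p=\infty$ in characteristic zero. Let $\ell\in\{2,3,\ldots,\infty\}$ be the least $n\geq1$ for which $[n]\coloneqq1+q+\cdots+q^{n-1}$ vanishes. Set
\[\lambda\coloneqq2-\frac2\ell-\frac2{\ell p},\qquad\mu\coloneqq1-\frac2\ell.\]
For a general ring, let $\lambda$ and $\mu$ be the infima of these numbers over the fields $k/\mathfrak m$, with $\mathfrak m$ maximal. Then
\begin{equation}\label{eq:slopes}
1/2\leq\lambda\leq1+\mu\leq2,\qquad\mu\geq0.
\end{equation}

\begin{atheorem}\label{thm:tail}
For every diagram, all parameters and all $n\geq1$, the stabilisation map
\[H_d(\cH_{n-1})\lra H_d(\cH_n)\]
is surjective for $d<\lambda n$ and an isomorphism for $d<\lambda n-1$.
\end{atheorem}

For example, $\lambda\geq2/3$ if $2$ is a unit, and $\lambda\geq1$ if $1+q$ is a unit. With no hypothesis on $k$ we obtain slope $1/2$, with a slightly better constant term.

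\begin{atheorem}\label{thm:half}
For every diagram, all parameters and all $n\geq1$, the stabilisation map
\[H_d(\cH_{n-1})\lra H_d(\cH_n)\]
is surjective for $2d\leq n$ and an isomorphism for $2d\leq n-2$.
\end{atheorem}

We also treat diagrams that grow in the middle. Start with any Coxeter diagram with vertex set $S_0\sqcup\{u,v\}$ in which $u$ and $v$ commute, and any parameters with $q_u=q_v=q$. For $n\geq4$, join $u$ to $v$ by a \emph{segment}
\[u=s_1\text{ --- }s_2\text{ --- }\cdots\text{ --- }s_{n-1}=v\]
of edges labelled $3$, whose interior vertices meet no other edges. Call the resulting Hecke algebra $\cK_n$. If $q$ is a unit, inserting a strand gives a homomorphism $\cK_{n-1}\to\cK_n$; see Section~\ref{sec:insert}.

\begin{atheorem}\label{thm:segment}
Suppose that $q$ is a unit and $n\geq5$. Then the stabilisation map
\[H_d(\cK_{n-1})\lra H_d(\cK_n)\]
is surjective for $d<\lambda(n-4)$ and an isomorphism for $d<\lambda(n-4)-1$.
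\end{atheorem}

This applies to the affine types $\widetilde A$, $\widetilde B$, $\widetilde C$ and $\widetilde D$. In particular it applies to the Iwahori--Hecke algebras of the split simply connected classical groups over a non-archimedean local field \cite{IM}, provided the residue characteristic is invertible in $k$.

The slope $\lambda$ is the best one valid for all diagrams when $k$ is a field of characteristic zero and $q\neq1$ is a root of unity, and when $k=\mathbb F_p$ and $q=1$. We discuss this in Section~\ref{sec:optimal}.

\subsection*{Sign coefficients}
For a finite Coxeter group, $\sgn$ plays the role of the Steinberg module. Slopes greater than $1$ depend on the following vanishing theorem.

\begin{atheorem}\label{thm:sign}
For every diagram and all parameters, $H_d(\cH_n;\sgn)=0$ for $d<\mu n$, and $H_d(\cK_n;\sgn)=0$ for $d<\mu(n-3)$.
\end{atheorem}

\subsection*{Methods}
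The chains on the algebras $\cH_n$ form a module over the chains on the algebras of type $A$, and we bound its derived indecomposables. This approach to stability is developed for groups and spaces by Krannich \cite{Kra}, Hepworth \cite{Hep20} and Randal-Williams \cite{RW}. Improving a stable range through the vanishing of Steinberg homology is a technique of Galatius--Kupers--Randal-Williams \cite{GKRW} and Kupers--Miller--Patzt \cite{KMP}. Miller--Nagpal--Patzt \cite{MNP} deduce such vanishing from a product on Steinberg modules.

In our setting, passing to indecomposables exchanges $\one$ and $\sgn$. We can therefore use the same construction twice: first to prove Theorem~\ref{thm:sign}, and then to deduce stability from it. No classification of Coxeter groups is needed.

\section{Hecke algebras and their homology}

We fix chain models and record how derived indecomposables give vanishing ranges. For a chain complex $C$ and a real number $c$, we write $C\geq c$ if $H_d(C)=0$ for all $d<c$. The shift $C[j]$ raises degrees by $j$. All our complexes are bounded below and degreewise free over $k$, so $C\geq c$ and $C'\geq c'$ imply $C\otimes C'\geq c+c'$. We say that $C$ is \emph{built from} a list of complexes if it is a finite iterated extension of them in the derived category of $k$. If each of them is $\geq c$, so is $C$.

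\subsection{Parabolic subalgebras}
We use the following standard facts; see \cite[Chapters 5 and 7]{Hum}. The algebra $\cH$ has a basis $\{T_w\}_{w\in W}$, and $T_wT_{w'}=T_{ww'}$ when lengths add. For $J\subseteq S$, the $T_s$ with $s\in J$ generate a copy $\cH_J$ of the Hecke algebra of $W_J$. As a right $\cH_J$-module, $\cH$ is free on those $T_w$ for which $w$ is minimal in $wW_J$, that is, has no right descent in $J$. The analogous statement holds on the left.

Throughout, $\psi$ denotes one of $\one$ and $\sgn$, and $\psi'$ denotes the other. Let $F^\psi(J)$ be the normalised bar complex $B(\one,\cH_J,\psi)$, which computes $\Tor^{\cH_J}(\one,\psi)$. It is functorial for inclusions. If $J$ and $J'$ are disjoint and commute, then $\cH_{J\cup J'}=\cH_J\otimes\cH_{J'}$. The Eilenberg--Zilber shuffle map
\begin{equation}\label{eq:EZ}
F^\psi(J)\otimes F^\psi(J')\lra F^\psi(J\cup J')
\end{equation}
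is then a quasi-isomorphism, and these maps are strictly associative and symmetric.

We also recall that inner automorphisms act trivially. Precisely, for a unit $g$ of an algebra $R$, the maps $x\mapsto xg$, $r\mapsto g^{-1}rg$ and $y\mapsto g^{-1}y$ together induce the identity of $\Tor^R(X,Y)$.

\subsection{Type $A$ as a differential graded algebra}
Let $\cA_n$ be the Hecke algebra of the symmetric group $\fS_n$, with generators $T_1,\ldots,T_{n-1}$ and parameter $q$. Put
\[\gA^\psi\coloneqq\bigoplus_{n\geq0}\gA_n^\psi,\qquad\gA^\psi_n\coloneqq B(\one,\cA_n,\psi).\]
We call $n$ the \emph{rank}. The block inclusions $\cA_a\otimes\cA_b\to\cA_{a+b}$ and \eqref{eq:EZ} make $\gA^\psi$ a differential graded algebra, with $\gA^\psi_0=\gA^\psi_1=k$. We omit the superscript when $\psi=\one$.

Let $\sigma$ be the generator of $\gA_1$. For a right $\gA$-module $\gM$, let $\gM/\sigma$ be the cone of right multiplication by $\sigma$; in rank $n$ it is the cone of $\gM_{n-1}\to\gM_n$. Then $\gA/\sigma$ is a left $\gA$-module and $\gM/\sigma\simeq\gM\dt_\gA\gA/\sigma$. The \emph{derived indecomposables} of a right $\gA^\psi$-module $\gM$ are $\gM\dt_{\gA^\psi}k$.

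\begin{lemma}\label{lem:filter}
Let $\gM$ and $\gN$ be a right and a left $\gA^\psi$-module, both concentrated in non-negative ranks. Then $(\gM\dt_{\gA^\psi}\gN)_n$ is built from the complexes
\[(\gM\dt_{\gA^\psi}k)_i\otimes\gN_{n-i},\qquad0\leq i\leq n,\]
and the term with $i=0$ is a subcomplex. The same holds for modules over $\gA^\psi\otimes(\gA^\psi)^{\mathrm{op}}$.
\end{lemma}

\begin{proof}
Filter the normalised two-sided bar complex by the submodules $\gN_{\geq j}$ of elements of rank at least $j$. Elements of positive rank in the algebra act by zero on $\gN_{\geq j}/\gN_{\geq j+1}$.
\end{proof}

\section{The Coxeter complex}

In this section we express derived indecomposables in terms of finite parabolic subgroups.

\subsection{The top homology}
Let $C(S,\psi)$ be the complex of left $\cH$-modules which has the summand $\cH\otimes_{\cH_J}\psi$ in degree $|S\setminus J|$, for each $J\subseteq S$. Its differential is the alternating sum of the projections that enlarge $J$. The next lemma is the Hecke algebra form of Solomon's theorem and goes back to Deodhar \cite{Deo} and Mathas \cite{Mat}. We include a proof because our parameters need not be units.

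\begin{lemma}\label{lem:coxeter}
If $W$ is infinite, then $C(S,\psi)$ is acyclic. If $W$ is finite, then it is quasi-isomorphic to $\psi'[\,|S|\,]$.
\end{lemma}

\begin{proof}
Let $D(w)$ be the set of right descents of $w$. The complex has a basis of pairs $(T_w\otimes1,J)$ with $J\subseteq S\setminus D(w)$. Adding $s$ to $J$ preserves $T_w\otimes1$ if $s\notin D(w)$. Otherwise it gives a multiple of a basis element of smaller length. So length defines an exhaustive filtration, bounded below. Its graded pieces are sums of complexes, one for each $w$, spanned by the subsets of $S\setminus D(w)$. Such a complex is acyclic unless $D(w)=S$, which happens exactly when $W$ is finite and $w$ is its longest element $w_0$.

This settles the infinite case. In the finite case, the only homology is a left ideal of $\cH$ in degree $|S|$. It is freely generated over $k$ by an element $z=\sum c_wT_w$ with $c_{w_0}=1$. For each $t\in S$, the element $z$ lies in the kernel $\cH(T_t-\psi(T_t))$ of the projection to $\cH\otimes_{\cH_{\{t\}}}\psi$. Hence $zT_t=\psi'(T_t)z$.

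Given $s\in S$, take $t=w_0sw_0$, so that $q_t=q_s$ and $sw_0=w_0t$. The coefficient of $T_{w_0}$ in both $T_sz$ and $zT_t$ is $q_s-1+c_{sw_0}$. Therefore $T_sz=\psi'(T_s)z$.
\end{proof}

\subsection{Cubes of parabolic subalgebras}

\begin{definition}
For disjoint $X,U\subseteq S$, let $F^\psi(X;U)$ be the total complex of the cube
\[J\longmapsto F^\psi(X\cup J),\qquad J\subseteq U,\]
where the term indexed by $J$ is shifted by $|U\setminus J|$.
\end{definition}

\begin{proposition}\label{prop:cube}
The complex $F^\psi(X;U)$ is built from the complexes
\[F^{\psi'}(Y\cup U)[\,|Y|+|U|\,]\qquad\text{with $Y\subseteq X$ and $W_{Y\cup U}$ finite.}\]
For $X'\subseteq X$, the cone of $F^\psi(X';U)\to F^\psi(X;U)$ is built from those among them with $Y\not\subseteq X'$.
\end{proposition}

\begin{proof}
By Shapiro's lemma, $F^\psi(\varnothing;U)\simeq\one\dt_{\cH_U}C(U,\psi)$. So Lemma~\ref{lem:coxeter} gives the case $X=\varnothing$. For $t\in X$ there is a cofibre sequence
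\[F^\psi(X\setminus t;U)\lra F^\psi(X;U)\lra F^\psi(X\setminus t;U\cup t).\]
Induction on $|X|$ gives the first assertion, and shows that the third term is built from the complexes with $t\in Y$. For the second assertion, add the elements of $X\setminus X'$ one at a time.
\end{proof}

\subsection{Indecomposables in type $A$}

\begin{proposition}\label{prop:dual}
For every $n\geq0$ we have $(k\dt_{\gA^\psi}k)_n\simeq\gA^{\psi'}_n[n]$.
\end{proposition}

\begin{proof}
Let $n\geq1$. The normalised bar complex has a summand $(\gA^\psi_{j_1}\otimes\cdots\otimes\gA^\psi_{j_t})[t]$ for each composition $n=j_1+\cdots+j_t$. The corresponding parabolic subgroup omits $t-1$ elements from the set $U$ of generators of $\fS_n$, and each face map restores one of them. By \eqref{eq:EZ} the bar complex is quasi-isomorphic to $F^\psi(\varnothing;U)[1]$. Now apply Proposition~\ref{prop:cube}.
\end{proof}

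\begin{lemma}\label{lem:edge}
Let $k$ be a field and let $\gN$ be a left $\gA^\psi$-module in non-negative ranks. If $(k\dt_{\gA^\psi}\gN)_n$ is acyclic, then
\[\dim H_d(\gN_n)\leq\sum_{j=1}^n\dim H_{d+1-j}\big(\gA^{\psi'}_j\otimes\gN_{n-j}\big).\]
This applies to $\gN=\gA^\sgn$ for $n\geq1$, and to $\gN=\gA/\sigma$ for $n\geq2$.
\end{lemma}

\begin{proof}
Take $\gM=k$ in Lemma~\ref{lem:filter}. Then $\gN_n$ is a subcomplex of an acyclic complex, so $H_d(\gN_n)$ is the homology of the quotient in degree $d+1$. By Proposition~\ref{prop:dual}, the quotient is built from the $\gA^{\psi'}_j[j]\otimes\gN_{n-j}$ with $j\geq1$, each used once. In the two examples, $k\dt_{\gA^\psi}\gN$ is $k$ and $k/\sigma$ respectively.
\end{proof}

\section{Vanishing ranges in type $A$}

The goal of this section is the following.

\begin{theorem}\label{thm:typeA}
For all $k$, all $q$ and all $n\geq1$, we have
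\begin{enumerate}[(i)]
\item $\gA^\sgn_n\geq\mu(n-1)$,
\item $(\gA/\sigma)_n\geq\max\{\lambda n-1,\ \lambda(n-1),\ n/2\}$.
\end{enumerate}
\end{theorem}

Both complexes consist of finitely generated free $k$-modules and are compatible with base change. The lowest non-zero homology group of such a complex is finitely generated and commutes with base change. By Nakayama's lemma it survives over some $k/\mathfrak m$. Hence it is enough to prove the theorem over fields, and \emph{we assume for the rest of this section that $k$ is a field}.

We shall first use transfers to show that the homology vanishes in most ranks. Lemma~\ref{lem:edge} then turns these gaps into lower bounds on degrees.

\subsection{Transfers}
Let $n=a+b$. Put $P_{a,b}\coloneqq\cA_n\otimes_{\cA_a\otimes\cA_b}\one$ and
\[v_{a,b}\coloneqq\sum_wT_w\otimes1\in P_{a,b},\]
where $w$ runs over the minimal coset representatives, that is, the $(a,b)$-shuffles. This vector spans a copy of $\one$. Indeed, let $s$ be a generator. If $sw$ is again minimal, then $T_s$ multiplies $(T_w+T_{sw})\otimes1$ by $q$. If not, then $sw=wt$ for a generator $t$ of $\fS_a\times\fS_b$, and $T_s$ multiplies $T_w\otimes1$ by $q$. The projection $P_{a,b}\to\one$ sends $v_{a,b}$ to the Gaussian binomial coefficient $\binom{n}{a}_q$.

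\begin{lemma}\label{lem:transfer}
If $\binom{a+b}{a}_q\neq0$, then the product $H_*(\gA^\psi_a)\otimes H_*(\gA^\psi_b)\to H_*(\gA^\psi_{a+b})$ is surjective.
\end{lemma}

\begin{proof}
The right-handed version of the above shows that $\one\otimes_{\cA_a\otimes\cA_b}\cA_{a+b}\to\one$ is a split surjection of right modules. Apply $\Tor(-,\psi)$ and Shapiro's lemma.
\end{proof}

If $\ell>2$, this shows that $H_*(\gA^\sgn_2)$ lies in degree $0$, where it is $k/(1+q)=0$. If $\ell=\infty$, it then shows that $H_*(\gA^\sgn_n)=0$ for $n\geq2$ and that $H_*(\gA)=k[\sigma]$. This proves Theorem~\ref{thm:typeA} when $\ell=\infty$.

From now on let $\ell<\infty$. Then $q\neq0$, and $[n]=0$ exactly when $\ell$ divides $n$. We use the $q$-Lucas formula
\[\binom{a\ell+b}{c\ell+e}_q=\binom ac\binom be_q\qquad(0\leq b,e<\ell).\]
The injectivity in the next lemma follows Dold's argument for the symmetric groups \cite{Dol}.

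\begin{lemma}\label{lem:dold}
The ring $H_*(\gA)$ is graded-commutative, and multiplication by $\sigma$ is injective. Consequently $H_*(\gA/\sigma)=H_*(\gA)/(\sigma)$, and this ring is concentrated in ranks divisible by $\ell$.
\end{lemma}

\begin{proof}
Let $w$ be the permutation that exchanges two adjacent blocks and preserves the order within each. Conjugation by $T_w$ exchanges the two block subalgebras. Since inner automorphisms act trivially, the product is graded-commutative.

The map $\one\to P_{a,b}$ given by $v_{a,b}$ induces $H_*(\gA_n)\to H_*(\gA_a)\otimes H_*(\gA_b)$. Projecting the second factor to $H_0(\gA_b)=k$ defines $\tau_b\colon H_*(\gA_n)\to H_*(\gA_{n-b})$. We have $\tau_0=\mathrm{id}$, and we set $\tau_b=0$ in ranks below $b$. We claim that
\begin{equation}\label{eq:mackey}
\tau_b(x\sigma)=\tau_{b-1}(x)+q^b\,\tau_b(x)\sigma\qquad\text{for $x\in H_*(\gA_{n-1})$ and $1\leq b\leq n$.}
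\end{equation}

An $(a,b)$-shuffle is either an $(a,b-1)$-shuffle, or a reduced product $w'c$ with $w'$ an $(a-1,b)$-shuffle and $c=s_{n-1}\cdots s_a$. So as an $\cA_{n-1}$-module,
\[P_{a,b}=P_{a,b-1}\oplus P_{a-1,b},\qquad v_{a,b}=v_{a,b-1}+v_{a-1,b}.\]
The two summands are generated by $1\otimes1$ and $T_c\otimes1$, and the second is absent if $a=0$. Consider the map
\[\Tor^{\cA_{n-1}}(\one,P_{a,b})\lra\Tor^{\cA_n}(\one,P_{a,b})=H_*(\gA_a)\otimes H_*(\gA_b).\]
On the first summand it is $\mathrm{id}\otimes\sigma$. For the second, note that $T_c^{-1}T_iT_c$ equals $T_i$ for $i\leq a-2$ and $T_{i+1}$ for $a\leq i\leq n-2$, and that $T_c$ acts on $\one$ by $q^b$. Conjugating by $T_c$ therefore identifies the map on the second summand with $q^b(\sigma\otimes\mathrm{id})$. This proves \eqref{eq:mackey}.

If $x\sigma=0$, then downward induction on $b$ in \eqref{eq:mackey}, starting from $\tau_n(x)=0$, gives $x=\tau_0(x)=0$. Finally, if $\ell$ does not divide $n$, then $\sigma\colon H_*(\gA_{n-1})\to H_*(\gA_n)$ is surjective by Lemma~\ref{lem:transfer}.
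\end{proof}

\subsection{Sign coefficients}

\begin{proposition}\label{prop:sign}
The complex $\gA_n^\sgn$ is acyclic unless $n=m\ell$ or $n=m\ell+1$ for some $m$, and in those cases $\gA^\sgn_n\geq m(\ell-2)$. Moreover, $\dim H_{\ell-2}(\gA^\sgn_\ell)\leq1$.
\end{proposition}

\begin{proof}
If $n\not\equiv0,1\pmod\ell$, then $\ell>2$ and $\binom n2_q\neq0$. Since $\gA^\sgn_2$ is acyclic, so is $\gA^\sgn_n$, by Lemma~\ref{lem:transfer}. The same lemma shows that $H_*(\gA^\sgn_{m\ell+1})$ is a quotient of $H_*(\gA^\sgn_{m\ell})$.

We treat $n=m\ell$ by induction on $m$, the case $m=0$ being clear. In Lemma~\ref{lem:edge}, only the terms with $j=i\ell-1$ or $j=i\ell$, for $1\leq i\leq m$, can contribute. Thus $H_d(\gA^\sgn_{m\ell})\neq0$ implies that, for some such $i$,
\[d+1\geq i\ell-1+(m-i)(\ell-2)=m(\ell-2)+2i-1.\]
This gives the bound. When $m=1$ and $d=\ell-2$, the only contribution is $H_0(\gA_{\ell-1}\otimes\gA^\sgn_1)=k$.
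\end{proof}

\subsection{Trivial coefficients}
Let $R_m$ be the part of $H_*(\gA)/(\sigma)$ of rank $m\ell$. We say that a class of degree $d$ in $R_m$ has \emph{defect} $m(2\ell-2)-d$. Defects add under multiplication. Write $m=ap+b$ with $0\leq b<p$, where $a=0$ and $b=m$ if $p=\infty$, and put
\[e(m)\coloneqq\begin{cases}2a&\text{if $b=0$,}\\2a+1&\text{if $b>0$.}\end{cases}\]

\begin{proposition}\label{prop:defect}
Every non-zero homogeneous class in $R_m$ has defect at most $e(m)$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:edge} to $\gA/\sigma$ in rank $m\ell$, with $m\geq1$. By Lemma~\ref{lem:dold}, only the terms with $j=i\ell$ contribute. By Proposition~\ref{prop:sign}, $\gA^\sgn_{i\ell}[i\ell]\geq i(2\ell-2)$. This has two consequences.
\begin{enumerate}[(a)]
\item A defect occurring in $R_m$ exceeds the largest defect occurring in $R_0,\ldots,R_{m-1}$ by at most $1$.
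\item The classes in $R_1$ have defect at most $1$. Those of defect $1$ form a space of dimension at most $1$, in the odd degree $2\ell-3$.
\end{enumerate}

We now use induction on $m$, starting from $R_0=k$. If $b=0$, the claim follows from (a), because $e$ is non-decreasing and $e(m)=e(m-1)+1$.

Suppose that $b>0$. We have $\binom{i\ell}{\ell}_q=i\neq0$ in $k$ for $m-b<i\leq m$, so Lemma~\ref{lem:transfer} gives $R_m=R_{m-b}\cdot R_1^{\,b}$. A non-zero product of $b$ homogeneous classes of $R_1$ has at most one factor of defect $1$. For $p=2$ this holds because $b=1$. For $p\neq2$ it follows from (b) and graded-commutativity. Hence the defects in $R_m$ are at most $e(m-b)+1=e(m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typeA}]
It remains to treat fields with $\ell<\infty$. Part (i) follows from Proposition~\ref{prop:sign}. For (ii) we may assume that $n=m\ell$. Since $e(m)\leq2m/p+1-2/p$, Proposition~\ref{prop:defect} gives
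\[(\gA/\sigma)_n\geq\lambda n-(1-2/p).\]
As $1-2/p\leq\min\{1,\lambda\}$, this implies the first two bounds. Since $e(m)\leq m$, we also have $(\gA/\sigma)_n\geq m(2\ell-3)\geq n/2$.
\end{proof}

\section{Proofs of Theorem \ref{thm:tail} and Theorem \ref{thm:half}}

We return to an arbitrary ring $k$ and a diagram with a tail.

\subsection{The module associated to a tail}
Put $S_n\coloneqq S_0\cup\{s_1,\ldots,s_n\}$. As in \cite{Hep16}, we extend the sequence by letting $S_{-1}$ be the set of elements of $S_0$ that commute with $s_1$. Define
\[\gM^\psi_r\coloneqq F^\psi(S_{r-1})\qquad(r\geq0).\]
The generators $s_{r+1},\ldots,s_{r+j-1}$ commute with $S_{r-1}$ and give a copy of $\cA_j$ in $\cH_{r+j-1}$. So \eqref{eq:EZ} makes $\gM^\psi$ a right $\gA^\psi$-module. For $\psi=\one$, multiplication by $\sigma$ is the stabilisation map. Write $Q^\psi\coloneqq\gM^\psi\dt_{\gA^\psi}k$.

\begin{proposition}\label{prop:cells}
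Let $r\geq1$ and $U=\{s_1,\ldots,s_{r-1}\}$. Then $Q^\psi_r$ is built from complexes
\[F^{\psi'}(Y\cup U)[\,r-1+|Y|\,]\qquad\text{with $\varnothing\neq Y\subseteq S_0$.}\]
In particular, $Q_r^\psi\geq r$ for all $r\geq0$.
\end{proposition}

\begin{proof}
In rank $r$, the normalised bar complex has summands
\[(\gM^\psi_i\otimes\gA^\psi_{j_1}\otimes\cdots\otimes\gA^\psi_{j_t})[t],\]
where $i\geq0$, all $j_a\geq1$, and $i+j_1+\cdots+j_t=r$. The $t$ partial sums $i,\,i+j_1,\,\ldots,\,r-j_t$ form an arbitrary subset of $\{0,\ldots,r-1\}$.

By \eqref{eq:EZ}, the tensor product is quasi-isomorphic to $F^\psi(J)$, where $J$ is obtained from $S_{r-1}$ as follows. A partial sum $c\geq1$ removes $s_c$, and the partial sum $0$ removes $S_0\setminus S_{-1}$. The face maps become inclusions. Hence $Q^\psi_r$ is quasi-isomorphic to the cone of $F^\psi(S_{-1};U)\to F^\psi(S_0;U)$, and Proposition~\ref{prop:cube} applies.
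\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sign} for $\cH_n$]
By Lemma~\ref{lem:filter} with $\gN=\gA^\sgn$, the complex $\gM^\sgn_{n+1}$ is built from the $Q_i^\sgn\otimes\gA^\sgn_{n+1-i}$. For $i\leq n$, Proposition~\ref{prop:cells} and Theorem~\ref{thm:typeA}(i) show that this term is $\geq i+\mu(n-i)\geq\mu n$. For $i=n+1$ it is $\geq n+1$.
\end{proof}

\subsection{Homological stability}
The cone of the stabilisation map $F^\one(S_{n-1})\to F^\one(S_n)$ is $(\gM^\one/\sigma)_{n+1}$. By Lemma~\ref{lem:filter}, it is built from the complexes
\begin{equation}\label{eq:pieces}
Q^\one_i\otimes(\gA/\sigma)_{n+1-i},\qquad0\leq i\leq n+1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
By Proposition~\ref{prop:cells} and Theorem~\ref{thm:typeA}(ii), each complex in \eqref{eq:pieces} is $\geq i+(n+1-i)/2\geq(n+1)/2$. The long exact sequence of the cone gives the result.
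\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
In Proposition~\ref{prop:cells}, the set $Y\cup U$ is the term of index $r-1$ in the sequence obtained by replacing $S_0$ with $Y$. Theorem~\ref{thm:sign} applies to that sequence and gives $F^\sgn(Y\cup U)\geq\mu(r-1)$. Using \eqref{eq:slopes}, we obtain
\[Q^\one_r\geq r+\mu(r-1)\geq\lambda(r-1)+1\qquad(r\geq1).\]

We combine this with Theorem~\ref{thm:typeA}(ii). For $1\leq i\leq n$, the complex \eqref{eq:pieces} is
\[\geq\big(\lambda(i-1)+1\big)+\big(\lambda(n+1-i)-1\big)=\lambda n.\]
For $i=n+1$ it is $\geq\lambda n+1$. For $i=0$ it is $\geq\lambda n$, because $(\gA/\sigma)_{n+1}\geq\lambda n$. So the cone is $\geq\lambda n$, as required.
\end{proof}

\subsection{Optimality}\label{sec:optimal}
Taking $S_0=\varnothing$ gives $\cH_n=\cA_{n+1}$. Known calculations for this sequence bound the slope from above.

\begin{example}[Characteristic zero]
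Let $k$ be a field with $p=\infty$ and $\ell<\infty$. The graded vector space $V=\Ext^*_{\cA_\ell}(\one,\one)$ is one-dimensional in degree $0$ and in degrees $2j(\ell-1)-1$ and $2j(\ell-1)$ for $j\geq1$, and is zero in all other degrees. By \cite{BEM}, $\Ext^*_{\cA_n}(\one,\one)$ is additively isomorphic to the graded symmetric power $(V^{\otimes m})^{\fS_m}$, where $m=\lfloor n/\ell\rfloor$. So the Betti number in degree $m(2\ell-2)-1=\lambda m\ell-1$ increases from $\cA_{m\ell-1}$ to $\cA_{m\ell}$, for every $m\geq1$. Thus $\lambda$ cannot be improved.
\end{example}

\begin{example}[Symmetric groups]
Let $k=\mathbb F_p$ and $q=1$, so that $\ell=p$. The ring $\bigoplus_nH_*(\fS_n;\mathbb F_p)$ is free graded-commutative on $\sigma$ and certain Dyer--Lashof operations applied to $\sigma$ \cite[Part I, \S4]{CLM}. For $p=2$, the class $Q^1\sigma$ is a polynomial generator of rank $2$ and degree $1$. For odd $p$, the class $\beta Q^{p-1}\beta Q^1\sigma$ is a polynomial generator of rank $p^2$ and degree $2p^2-2p-2$. In both cases the ratio of degree to rank is $\lambda$, and no power of the class is divisible by $\sigma$.
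\end{example}

We do not claim optimality for the remaining pairs $(\ell,p)$, for each individual diagram, or for the constant terms.

\section{Proof of Theorem \ref{thm:segment}}

Cutting a segment produces two tails. We therefore replace the module $\gM^\psi$ by a bimodule, and approximate the chains on $\cK_n$ by a Hochschild complex. Write $K^\psi_n\coloneqq B(\one,\cK_n,\psi)$.

\subsection{The bimodule associated to a segment}
For $a,b\geq1$, consider the diagram obtained from $S_0$ by adjoining two disjoint paths: one with $a-1$ vertices beginning at $u$, and one with $b-1$ vertices beginning at $v$. For any $n\geq\max\{a+b,4\}$, this is the subdiagram of the diagram of $\cK_n$ on
\[S_0\cup U_{a,b},\qquad U_{a,b}\coloneqq\{s_1,\ldots,s_{a-1}\}\cup\{s_{n-b+1},\ldots,s_{n-1}\}.\]
Put $\mathbf L^\psi_{a,b}\coloneqq F^\psi(S_0\cup U_{a,b})$, of rank $a+b$. Lengthening the first path gives a right action of $\gA^\psi$, and lengthening the second gives a commuting left action. For an $\gA^\psi$-bimodule $\gN$, define
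\[X^\psi(\gN)\coloneqq\mathbf L^\psi\dt_{\gA^\psi\otimes(\gA^\psi)^{\mathrm{op}}}\gN.\]
The complex $X^\psi(k)$ retains both gradings, and we denote its components by $Q^\psi_{a,b}$. Applying the normalised bar construction to each path, as in Proposition~\ref{prop:cells}, gives
\begin{equation}\label{eq:bicells}
Q^\psi_{a,b}\simeq F^\psi(S_0;U_{a,b}).
\end{equation}

For $a+m+b=n\geq4$, placing $\cA_m$ between the two paths gives maps $\mathbf L^\psi_{a,b}\otimes\gA^\psi_m\to K^\psi_n$. These are balanced for both actions, so they induce a map $X^\psi(\gA^\psi)_n\to K_n^\psi$. Let $D^\psi_n$ be its cone.

The complex $X^\psi(\gA^\psi)_n$ is computed by the normalised Hochschild complex, whose summands are
\[(\mathbf L^\psi_{a,b}\otimes\gA^\psi_{j_1}\otimes\cdots\otimes\gA^\psi_{j_t})[t],\qquad a+j_1+\cdots+j_t+b=n,\quad j_i\geq1.\]
This summand corresponds to omitting the $t+1$ generators $s_a,s_{a+j_1},\ldots,s_{n-b}$. Every non-empty set of omitted generators occurs once, and each face map restores one generator. Hence
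\begin{equation}\label{eq:error}
D_n^\psi\simeq F^\psi(S_0;\{s_1,\ldots,s_{n-1}\}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sign} for $\cK_n$]
Proposition~\ref{prop:cube}, \eqref{eq:bicells} and \eqref{eq:error} give $Q^\psi_{a,b}\geq a+b-2$ and $D_n^\psi\geq n-1$. The bound $\gA^\sgn_m\geq\mu(m-1)$ also holds trivially for $m=0$. By Lemma~\ref{lem:filter}, $X^\sgn(\gA^\sgn)_n$ is built from the complexes
\[Q^\sgn_{a,b}\otimes\gA^\sgn_m\ \geq\ a+b-2+\mu(m-1)\ \geq\ \mu(n-3),\]
where $a+b+m=n$. Since also $D_n^\sgn\geq\mu(n-3)$, we conclude that $K_n^\sgn\geq\mu(n-3)$.
\end{proof}

\begin{lemma}\label{lem:segment}
We have $Q^\one_{a,b}\geq\lambda(a+b-3)$ and $D_n^\one\geq\lambda(n-3)$.
\end{lemma}

\begin{proof}
Filtering the free bimodule by its two ranks shows that $\mathbf L^\sgn_{a,b}$ is built from the complexes $Q^\sgn_{a',b'}\otimes\gA^\sgn_{a-a'}\otimes\gA^\sgn_{b-b'}$. Each of these is
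\[\geq a'+b'-2+\mu(a-a'-1)+\mu(b-b'-1)\geq\mu(a+b-4).\]
This remains true when $S_0$ is replaced by any subset. So Proposition~\ref{prop:cube} and \eqref{eq:bicells} give
\[Q^\one_{a,b}\geq(1+\mu)(a+b-4)+2.\]
For $a+b\geq4$, the first claim now follows from \eqref{eq:slopes}. For $a+b\leq3$ it is trivial.

Likewise, Proposition~\ref{prop:cube}, \eqref{eq:error} and Theorem~\ref{thm:sign} give $D^\one_n\geq n-1+\mu(n-3)\geq\lambda(n-3)$.
\end{proof}

\subsection{Inserting a strand}\label{sec:insert}
From now on $q$ is a unit and $\psi=\one$, and we drop the superscripts. For $0\leq j\leq m$, define $\varphi_j\colon\cA_m\to\cA_{m+1}$ by
\[\varphi_j(T_i)\coloneqq\begin{cases}T_i&\text{if $i<j$,}\\T_jT_{j+1}T_j^{-1}=T_{j+1}^{-1}T_jT_{j+1}&\text{if $i=j$,}\\T_{i+1}&\text{if $i>j$.}\end{cases}\]
On generators we have
\begin{equation}\label{eq:conj}
\varphi_{j+1}=T_{j+1}\,\varphi_j\,T_{j+1}^{-1}.
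\end{equation}
Since $\varphi_m$ is the standard inclusion, every $\varphi_j$ is a homomorphism.

For $n\geq5$ and $1\leq j\leq n-2$, the same formulas define $\varphi_j\colon\cK_{n-1}\to\cK_n$, where $T_i=T_{s_i}$ and $\varphi_j(T_t)=T_t$ for $t\in S_0$. To see this, note that \eqref{eq:conj} still holds on generators, because interior generators commute with $S_0$. So each defining relation need only be checked for one value of $j$. The relations among the $T_i$ hold by the type $A$ case. A relation between $T_i$ and $T_t$ is immediate for any $j\neq i$.

These homomorphisms preserve $\one$ and are conjugate to each other. They therefore induce the same map on homology, which is the stabilisation map of Theorem~\ref{thm:segment}.

To make this map compatible with both actions of $\gA$, we allow all positions of the new strand at once. For an augmented algebra $R$ and a non-empty set $I$, let $B(R,I)$ be the normalised complex of the simplicial module
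\[[d]\longmapsto R^{\otimes d}\otimes k[I^{d+1}].\]
This is the degreewise tensor product of the bar construction with the free module on the nerve of the contractible groupoid with objects $I$. So forgetting the labels is a quasi-isomorphism $B(R,I)\to B(\one,R,\one)$, and each constant labelling is a section of it.

Let $c(j,j')$ be the units determined by
\[c(j+1,j)=q^{-1}T_{j+1},\qquad c(j,j')\,c(j',j'')=c(j,j'').\]
They act as the identity on $\one$. Put $\Phi(j,h,j')\coloneqq\varphi_j(h)\,c(j,j')$. By \eqref{eq:conj},
\[\Phi(j,h,j')\,\Phi(j',h',j'')=\Phi(j,hh',j'').\]
Hence the formula
\[h_1\otimes\cdots\otimes h_d\otimes(j_0,\ldots,j_d)\longmapsto\Phi(j_0,h_1,j_1)\otimes\cdots\otimes\Phi(j_{d-1},h_d,j_d)\]
defines chain maps
\begin{align*}
\gA'_{m+1}&\coloneqq B(\cA_m,\{0,\ldots,m\})\lra\gA_{m+1},\\
K'_n&\coloneqq B(\cK_{n-1},\{1,\ldots,n-2\})\lra K_n.
\end{align*}
Restricting to a constant labelling shows that they model the stabilisation maps.

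Set $\gA'_0=0$. The shuffle product makes $\gA'$ an $\gA$-bimodule, where left multiplication by an element of rank $a$ adds $a$ to all labels. For $x\in\cA_a$, $h\in\cA_m$ and $y\in\cA_b$, the definition of $\varphi_j$ gives
\begin{equation}\label{eq:local}
\Phi(j+a,\,x\otimes h\otimes y,\,j'+a)=x\otimes\Phi(j,h,j')\otimes y.
\end{equation}
So $\gA'\to\gA$ is a map of bimodules. Forgetting the labels is also a map of bimodules; it is a quasi-isomorphism that lowers the rank by one.

\begin{proof}[Proof of Theorem~\ref{thm:segment}]
Let $a+m+b=n-1$ with $a,b\geq1$. The labels $a,\ldots,a+m$ then lie in $\{1,\ldots,n-2\}$, and \eqref{eq:local} remains valid with $x\otimes y$ replaced by any element of the Hecke algebra of $S_0\cup U_{a,b}$. Placing $\cA_m$ between the two paths and adding $a$ to its labels therefore gives a commutative diagram
\[\begin{tikzcd}
X(\gA)_{n-1}\arrow[d]&X(\gA')_n\arrow[l,"\simeq"']\arrow[r]\arrow[d]&X(\gA)_n\arrow[d]\\
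K_{n-1}&K'_n\arrow[l,"\simeq"']\arrow[r]&K_n.
\end{tikzcd}\]
Let $\mathbf C$ be the cone of the bimodule map $\gA'\to\gA$. The diagram shows that the cone of $K'_n\to K_n$ is built from $X(\mathbf C)_n$, $D_n$ and $D_{n-1}[1]$. By Lemma~\ref{lem:segment}, the last two are $\geq\lambda(n-4)$.

As chain complexes, $\mathbf C_m\simeq(\gA/\sigma)_m$. So Theorem~\ref{thm:typeA}(ii) gives $\mathbf C_m\geq\lambda(m-1)$, which also holds for $m=0$. By Lemmas~\ref{lem:filter} and \ref{lem:segment}, $X(\mathbf C)_n$ is built from the complexes
\[Q_{a,b}\otimes\mathbf C_m\ \geq\ \lambda(a+b-3)+\lambda(m-1)=\lambda(n-4),\]
where now $a+b+m=n$. Thus the cone of the stabilisation map is $\geq\lambda(n-4)$, which proves the theorem.
\end{proof}

\begin{thebibliography}{GKRW}

\bibitem[BEM10]{BEM} D.~Benson, K.~Erdmann, and A.~Mikaelian, \emph{Cohomology of Hecke algebras}, Homology Homotopy Appl. \textbf{12} (2010), 353--370.

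\bibitem[Boy20]{Boy} R.~Boyd, \emph{Homological stability for Artin monoids}, Proc. Lond. Math. Soc. \textbf{121} (2020).

\bibitem[CLM76]{CLM} F.~R.~Cohen, T.~J.~Lada, and J.~P.~May, \emph{The homology of iterated loop spaces}, Lecture Notes in Math., vol.~533, Springer, 1976.

\bibitem[Deo87]{Deo} V.~V.~Deodhar, \emph{On some geometric aspects of Bruhat orderings. II. The parabolic analogue of Kazhdan--Lusztig polynomials}, J. Algebra \textbf{111} (1987), 483--506.

\bibitem[Dol62]{Dol} A.~Dold, \emph{Decomposition theorems for $S(n)$-complexes}, Ann. of Math. \textbf{75} (1962), 8--16.

\bibitem[GKRW]{GKRW} S.~Galatius, A.~Kupers, and O.~Randal-Williams, \emph{$E_\infty$-cells and general linear groups of finite fields}, arXiv:1810.11931.

\bibitem[Hep16]{Hep16} R.~Hepworth, \emph{Homological stability for families of Coxeter groups}, Algebr. Geom. Topol. \textbf{16} (2016), 2779--2811.

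\bibitem[Hep20]{Hep20} R.~Hepworth, \emph{On the edge of the stable range}, Math. Ann. \textbf{377} (2020).

\bibitem[Hep22]{Hep22} R.~Hepworth, \emph{Homological stability for Iwahori--Hecke algebras}, J. Topol. \textbf{15} (2022).

\bibitem[Hum90]{Hum} J.~E.~Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem[IM65]{IM} N.~Iwahori and H.~Matsumoto, \emph{On some Bruhat decomposition and the structure of the Hecke rings of $p$-adic Chevalley groups}, Publ. Math. IH\'ES \textbf{25} (1965), 5--48.

\bibitem[Kra19]{Kra} M.~Krannich, \emph{Homological stability of topological moduli spaces}, Geom. Topol. \textbf{23} (2019).

\bibitem[KMP22]{KMP} A.~Kupers, J.~Miller, and P.~Patzt, \emph{Improved homological stability for certain general linear groups}, Proc. Lond. Math. Soc. \textbf{125} (2022).

\bibitem[Mat94]{Mat} A.~Mathas, \emph{A $q$-analogue of the Coxeter complex}, J. Algebra \textbf{164} (1994), 831--848.

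\bibitem[MNP20]{MNP} J.~Miller, R.~Nagpal, and P.~Patzt, \emph{Stability in the high-dimensional cohomology of congruence subgroups}, Compos. Math. \textbf{156} (2020).

\bibitem[Mos24]{Mos} I.~Moselle, \emph{Homological stability for Iwahori--Hecke algebras of type $B_n$}, J. Pure Appl. Algebra \textbf{228} (2024).

\bibitem[RW24]{RW} O.~Randal-Williams, \emph{Classical homological stability from the point of view of cells}, Algebr. Geom. Topol. \textbf{24} (2024).

\end{thebibliography}

\end{document}
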